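\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\cnabla}{\overset{\circ}{\nabla}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Travelling TM modes in nonlinear media]{A short proof of the existence of travelling TM modes in nonlinear and symmetric media}
\author{Claude}
\date{Autonomous unpublished manuscript}

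\begin{abstract}
Mederski and Schino proved that Maxwell's equations in a cylindrically symmetric medium, with a nonlinearity controlled by an $N$-function, have a sequence of travelling transverse magnetic modes with diverging energy. We give a short proof of their theorem. A single monotonicity inequality shows that Palais--Smale sequences of the reduced functional are bounded and precompact, so the classical symmetric mountain pass theorem applies.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

A light beam guided along the axis of a nonlinear dielectric is described by an electric field
\begin{equation}\label{eq:wave}
E(x,x_3,t)=U(x)\cos(kx_3+\omega t)+\wt U(x)\sin(kx_3+\omega t),\qquad x=(x_1,x_2)\in\R^2,
\end{equation}
with $k\ne0$, $\omega>0$ and profiles $U,\wt U\colon\R^2\to\R^3$. The material laws are $B=H$ and $D=\epsilon(x)E+\chi(\langle|E|^2\rangle)E$, where $\langle|E|^2\rangle$ is the time average of $|E|^2$. The wave is a \emph{TE mode} if $E$ is orthogonal to the axis, and a \emph{TM mode} if $B$ is.

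For saturating $\chi$ and cylindrically symmetric media, such modes were constructed by Stuart and by Stuart and Zhou, see e.g.\ \cite{Stuart,SZ01,SZ10}. For the Kerr law, in which $\chi$ is linear, McLeod, Stuart and Troy \cite{MST} found TE modes by ODE methods. Mederski and Reichel \cite{MR} gave a variational formulation for general waves \eqref{eq:wave}, and Mederski and Schino \cite{MS} used it to obtain infinitely many TM modes for a class of nonlinearities containing the Kerr law. Our aim is to prove the theorem of \cite{MS} in a simpler way.

We identify $(U,\wt U)\in\R^6$ with $u=U-i\wt U\in\C^3$, so that $E=\re(ue^{i(kx_3+\omega t)})$. All vector spaces are regarded as real, and $\langle a,b\rangle:=\re(a\cdot\overline b)$ is the Euclidean product of $\R^6$. The operators of \cite{MR,MS} then read
$$
\cnabla:=(\partial_1,\partial_2,ik),\qquad Lu:=\cnabla\times(\cnabla\times u).
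$$
With $V=\omega^2\epsilon$ and $f(u)=\omega^2\chi(\frac12|u|^2)u$, Maxwell's equations reduce to
\begin{equation}\label{eq}
Lu-V(x)u=f(u)\quad\text{in }\R^2.
\end{equation}
As in \cite{MS}, we take $f=F'$, and a \emph{solution} to \eqref{eq} is a critical point of
$$
J(u):=\frac12\int_{\R^2}|\cnabla\times u|^2\,dx-\frac12\int_{\R^2}V(x)|u|^2\,dx-\int_{\R^2}F(u)\,dx
$$
in the space $X=\cV\oplus\cW$ recalled in Section \ref{sec:setting}. This functional is strongly indefinite, because $\cnabla\times\cnabla\phi=0$ for every $\phi$.

Let $\Phi$ be an $N$-function, that is, an even convex function, positive away from $0$, such that $\Phi(t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. The hypotheses are the following.
\begin{itemize}
\item[(N)] $\Phi(2t)\le K\Phi(t)$ for some $K>0$ and all $t$ (the global $\Delta_2$ condition).
\item[(V)] $V$ is measurable and radial, and $0<\essinf V\le\esssup V<k^2$.
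\item[(F0)] $F\in\cC^1(\R^6)$ is convex and $F\ge0$.
\item[(F1)] $|f(a)|/|a|\to0$ as $a\to0$.
\item[(F2)] $|f(a)|\le c_1(1+\Phi'(|a|))$ for some $c_1>0$ and all $a$.
\item[(F3)] $\frac1\gamma\langle f(a),a\rangle\ge F(a)\ge c_2\Phi(|a|)$ for some $\gamma>2$, $c_2>0$ and all $a$.
\end{itemize}
The orthogonal group $\cO(2)$, reflections included, acts on fields by
$$
(g\star u)(x):=\begin{pmatrix}g&0\\0&1\end{pmatrix}u(g^{-1}x).
$$

\begin{Th}\label{th:main}
Let (N), (V), (F0)--(F3) hold and let $F$ be radial. Then \eqref{eq} has a sequence of solutions $u_n=v_n+w_n$ with $J(u_n)\to\infty$, where
$$
v_n\in H^1(\R^2)^6\setminus\{0\},\qquad w_n\in L^2(\R^2)^6,\qquad \Phi(|w_n|)\in L^1(\R^2),\qquad Lw_n=0,
$$
and $g\star u_n=u_n$ for all $g\in\cO(2)$. Their profiles are
\begin{equation}\label{eq:shape}
U_n=\frac{\alpha_n(x)}{|x|}\begin{pmatrix}x_1\\x_2\\0\end{pmatrix}+\gamma_n(x)\begin{pmatrix}0\\0\\1\end{pmatrix},\qquad
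\wt U_n=\frac{\wt\alpha_n(x)}{|x|}\begin{pmatrix}x_1\\x_2\\0\end{pmatrix}+\wt\gamma_n(x)\begin{pmatrix}0\\0\\1\end{pmatrix}
\end{equation}
with radial functions $\alpha_n,\wt\alpha_n,\gamma_n,\wt\gamma_n\colon\R^2\to\R$.
\end{Th}

This is \cite[Theorem 1.1]{MS}, except that we do not need the further conditions imposed there on $\Phi$, namely $\nabla_2$ and the limits of $\Phi(t)/t^2$ at $0$ and $\infty$. The $u_n$ also solve \eqref{eq} in the sense of distributions, and they are TM modes of finite electromagnetic energy (Remark \ref{rem:energy}).

Like \cite{MS}, we first maximize $J$ along the kernel of $L$, a reduction used for curl-curl problems in \cite{BF,BM}; see \cite{Mandel} for a dual method which avoids it in related problems. The main difficulty in \cite{MS} is compactness. Boundedness is obtained there only for Cerami sequences, by an indirect rescaling argument resting on an inequality from \cite{MR}, and convergence requires the continuity of the reduction map. Here both steps follow directly from Lemma \ref{lem:key}, for all Palais--Smale sequences. Its proof adapts the classical test function $u^+-u^-$ for indefinite problems (cf.\ \cite{KS}, also for the $L^{p'}$ estimate of $f$) to the \emph{difference} of two reduced fields.

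The other steps become shorter as well. We minimize in $L^2$ and get differentiability from standard convexity arguments (cf.\ \cite{Phelps}), so we use no duality, reflexivity or Helmholtz decomposition in Orlicz spaces. Fields with only radial and axial components, studied earlier in \cite{DS,BM}, are exactly those fixed by $\cO(2)$, so one elementary instance of symmetric criticality \cite{Palais} replaces three successive restrictions. No result of \cite{MR,MS} is used. Besides textbook analysis, we quote the density of test functions in Orlicz--Sobolev spaces, the radial compact embedding, and the symmetric mountain pass theorem.

Section \ref{sec:setting} contains the functional setting and the reduction. The Palais--Smale condition is proved in Section \ref{sec:PS}, and Theorem \ref{th:main} in Section \ref{sec:TM}.

\section{Variational setting}\label{sec:setting}

The hypotheses of Theorem \ref{th:main} are in force from now on. Integrals are taken over $\R^2$, $|\cdot|_q$ is the $L^q$-norm, and positive constants $c,C,C_\eps$ may change from line to line; only the last depends on $\eps$. We write $L^q$ and $H^1$ for spaces of $\C^3$-valued fields, and give $H^1$ the scalar product $(\cdot,\cdot)$ with norm $\|v\|^2:=|\nabla v|_2^2+k^2|v|_2^2$. Recall that $H^1\subset L^q$ continuously for $2\le q<\infty$.

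Let
$$
\cV:=\{v\in H^1:\cnabla\cdot v=0\}.
$$
Since $L=-\Delta+k^2+\cnabla(\cnabla\cdot\ )$, we have
\begin{equation}\label{eq:LonV}
Lv=(-\Delta+k^2)v,\qquad \int\langle\cnabla\times v,\cnabla\times\vp\rangle\,dx=(v,\vp)\qquad\text{for }v\in\cV,\ \vp\in H^1.
\end{equation}
The Fourier transform shows that $-\Delta+k^2$ is injective on $L^2$, so $L$ is injective on $\cV$.

By (N), the set $Y:=\{u\in L^2:\Phi(|u|)\in L^1\}$ is a vector space. It is the Orlicz space of the $N$-function $A(t):=t^2+\Phi(t)$, which satisfies $\Delta_2$ globally. Following \cite{MS}, let $\cW$ be the closure of $\cnabla\cC_0^\infty(\R^2,\C)$ in $Y$, and $X:=\cV\oplus\cW$. We shall minimize over the larger space
$$
W:=\{\cnabla\phi:\phi\in H^1(\R^2,\C)\}\subset\ker L,
$$
which is closed in $L^2$ because $|\cnabla\phi|^2=|\nabla\phi|^2+k^2|\phi|^2$. The same identity shows that if $\cnabla\phi\in Y$, then $\phi$ belongs to the Orlicz--Sobolev space $W^{1,A}(\R^2)$. Under the global $\Delta_2$ condition, $\cC_0^\infty(\R^2)$ is dense in this space (cut off and mollify; see \cite[Theorem 8.31]{AF}). Hence
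\begin{equation}\label{eq:W}
\cW=W\cap Y.
\end{equation}

\begin{Lem}\label{lem:growth}
There is $p>2$ such that, with $p'=p/(p-1)$, for all $\eps>0$ and $a\in\C^3$,
\begin{align}
F(a)&\le\eps|a|^2+C_\eps\min\{\Phi(|a|),|a|^p\},\label{eq:F}\\
|f(a)|&\le\eps|a|+C_\eps\Phi(|a|)^{1/p'},\label{eq:f}\\
|a|^\gamma&\le C\big(|a|^2+F(a)\big).\label{eq:lower}
\end{align}
\end{Lem}

\begin{proof}
Fix $p>2$ with $2^p\ge K$. Choose $\delta>0$ such that $|f(a)|\le\eps|a|$ for $|a|\le\delta$. Since $F(a)\le|f(a)||a|$ by (F3), both \eqref{eq:F} and \eqref{eq:f} hold for these $a$. For $t\ge\delta$, convexity and (N) give
$$
t\le\delta\Phi(t)/\Phi(\delta),\qquad t\Phi'(t)\le\Phi(2t)\le K\Phi(t),\qquad \Phi(t)\le K\Phi(\delta)(t/\delta)^p.
$$
So (F2) yields $|f(a)||a|\le C_\eps\Phi(|a|)\le C_\eps|a|^p$ for $|a|\ge\delta$. This proves \eqref{eq:F}, and also \eqref{eq:f}, because
$$
|f(a)|^{p'}=|f(a)||f(a)|^{1/(p-1)}\le C_\eps|f(a)||a|\le C_\eps\Phi(|a|).
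$$
Finally, $t\mapsto t^{-\gamma}F(ta)$ is nondecreasing on $(0,\infty)$ by (F3). Thus $F(a)\ge c_2\Phi(1)|a|^\gamma$ for $|a|\ge1$, and \eqref{eq:lower} follows.
\end{proof}

For $u\in L^2$ put
$$
I(u):=\int\Big(\frac12V(x)|u|^2+F(u)\Big)dx\in[0,\infty],\qquad N(u):=V(x)u+f(u).
$$
By (F3) and \eqref{eq:F}, $I$ is finite exactly on $Y$, and $H^1\subset L^2\cap L^p\subset Y$. If $u,\psi\in Y$, then
\begin{equation}\label{eq:dI}
\frac{d}{dt}I(u+t\psi)\Big|_{t=0}=\int\langle N(u),\psi\rangle\,dx
\end{equation}
by dominated convergence: the integrand of $I$ is convex, so its difference quotients for $0<|t|\le1$ lie between those for $t=-1$ and $t=1$. Moreover, \eqref{eq:f} and H\"older's inequality give
\begin{equation}\label{eq:Holder}
\int|f(u)||\vp|\,dx\le\eps|u|_2|\vp|_2+C_\eps\Big(\int\Phi(|u|)\,dx\Big)^{1/p'}|\vp|_p\qquad\text{for }u\in Y,\ \vp\in H^1.
\end{equation}

On $L^2$ the functional $I$ is coercive, lower semicontinuous by Fatou's lemma, and strictly convex on its domain $Y$. For $v\in H^1$, it therefore has a unique minimizer $m(v)$ in the closed affine space $v+W$. As $I(m(v))\le I(v)<\infty$, \eqref{eq:W} and \eqref{eq:dI} give
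\begin{equation}\label{eq:EL}
m(v)-v\in\cW,\qquad\int\langle N(m(v)),\psi\rangle\,dx=0\quad\text{for all }\psi\in\cW.
\end{equation}

\begin{Lem}\label{lem:C1}
The functional $\wt I:=I\circ m$ is of class $\cC^1$ on $H^1$, and its derivative at $v$ is $\ell_v(\vp):=\int\langle N(m(v)),\vp\rangle\,dx$.
\end{Lem}

\begin{proof}
The linear form $\ell_v$ is bounded by \eqref{eq:Holder}. Let $u:=m(v)$ and $R_v(\vp):=\wt I(v+\vp)-\wt I(v)-\ell_v(\vp)$. Convexity, \eqref{eq:EL} and minimality give
$$
\ell_v(\vp)=\int\langle N(u),m(v+\vp)-u\rangle\,dx\le\wt I(v+\vp)-\wt I(v)\le I(u+\vp)-I(u)\le\int\langle N(u+\vp),\vp\rangle\,dx,
$$
that is,
\begin{equation}\label{eq:R}
0\le R_v(\vp)\le\int\langle N(u+\vp)-N(u),\vp\rangle\,dx.
\end{equation}
To show that $R_v(\vp)=o(\|\vp\|)$, it suffices to consider sequences with $\sum\|\vp_n\|<\infty$. Then $\zeta:=|u|+\sum|\vp_n|$ satisfies $\int(\zeta^2+\Phi(\zeta))\,dx<\infty$. The fields $d_n:=N(u+\vp_n)-N(u)$ tend to $0$ a.e., and $|d_n|\le C\max\{\zeta,\Phi(\zeta)^{1/p'}\}$ by \eqref{eq:f}. By dominated convergence, $d_n\to0$ in $L^2$ on the set $\{\zeta\ge\Phi(\zeta)^{1/p'}\}$ and in $L^{p'}$ on its complement. So \eqref{eq:R} gives $R_v(\vp_n)=o(\|\vp_n\|)$.

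Finally, if $\|\vp\|=\|\eta\|$, then
$$
(\ell_{v+\eta}-\ell_v)(\vp)=R_v(\eta+\vp)-R_v(\eta)-R_{v+\eta}(\vp)\le R_v(\eta+\vp)=o(\|\eta\|)
$$
uniformly in $\vp$. Hence $\ell_{v+\eta}\to\ell_v$ in norm as $\eta\to0$.
\end{proof}

\section{Analysis of Palais--Smale sequences}\label{sec:PS}

We define the reduced functional on the whole of $H^1$ by
$$
\wt J(v):=\frac12\|v\|^2-\wt I(v).
$$
It is even and of class $\cC^1$, and $m$, $\wt J$, $\wt J'$ vanish at $0$. For $v\in\cV$ we have $\wt J(v)=J(m(v))$ by \eqref{eq:LonV}. With $\theta:=1-k^{-2}\esssup V>0$,
\begin{equation}\label{eq:gap}
\|v\|^2-\int V(x)|v|^2\,dx\ge\theta\|v\|^2\qquad\text{for }v\in H^1.
\end{equation}
If $u=m(v)$, then $\wt I'(v)(v)=\int\langle N(u),u\rangle\,dx$ by \eqref{eq:EL}, so (F3) gives
\begin{equation}\label{eq:AR}
\wt J(v)-\frac12\wt J'(v)(v)=\int\Big(\frac12\langle f(u),u\rangle-F(u)\Big)dx\ge c_2\Big(\frac\gamma2-1\Big)\int\Phi(|u|)\,dx.
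\end{equation}

The next inequality is the core of the proof.

\begin{Lem}\label{lem:key}
If $v_1,v_2\in H^1$ and $u_j=m(v_j)$, then
$$
\theta\|v_1-v_2\|^2\le\big(\wt J'(v_1)-\wt J'(v_2)\big)(v_1-v_2)+2\int\langle f(u_1)-f(u_2),v_1-v_2\rangle\,dx.
$$
\end{Lem}

\begin{proof}
Write $v:=v_1-v_2$, $u:=u_1-u_2$ and $h:=f(u_1)-f(u_2)$. Since $v-u\in\cW$, by \eqref{eq:EL} we may replace the test field $v$ with $2v-u$:
$$
\big(\wt I'(v_1)-\wt I'(v_2)\big)(v)=\int\langle V(x)u+h,2v-u\rangle\,dx\le\int V(x)|v|^2\,dx+2\int\langle h,v\rangle\,dx.
$$
Here we used $\langle u,2v-u\rangle=|v|^2-|v-u|^2$ and $\langle h,u\rangle\ge0$, which holds because $F$ is convex. Now apply \eqref{eq:gap}.
\end{proof}

\begin{Lem}\label{lem:geometry}
(a) $\inf_{\|v\|=r}\wt J(v)>0$ for small $r>0$.

(b) In each finite-dimensional subspace of $\cV$, $\wt J(v)\to-\infty$ as $\|v\|\to\infty$.
\end{Lem}

\begin{proof}
(a) From $\wt I(v)\le I(v)$, \eqref{eq:gap} and \eqref{eq:F} with $\eps=\theta k^2/4$, we get $\wt J(v)\ge\frac\theta4\|v\|^2-C\|v\|^p$.

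(b) By \eqref{eq:lower}, $Y\subset L^\gamma$ and $\wt I(v)\ge c\,d(v)^\gamma$, where $d(v):=\inf_{w\in\cW}|v+w|_\gamma$. The seminorm $d$ is a norm on $\cV$. Indeed, if $d(v)=0$, then $v$ is a distributional limit of elements of $\cW$, so $Lv=0$ and $v=0$. On a finite-dimensional subspace $d$ is equivalent to $\|\cdot\|$, whence $\wt J(v)\le\frac12\|v\|^2-c\|v\|^\gamma$ there.
\end{proof}

We now restrict $\wt J$ to the Hilbert space
$$
\cH:=\{v\in\cV:g\star v=v\text{ for all }g\in\cO(2)\}.
$$
The radial functions in $H^1(\R^2)$ embed compactly into $L^q(\R^2)$ for $2<q<\infty$, see \cite{Strauss}. Hence $\cH$ embeds compactly into $L^p$: if $v_n\rightharpoonup0$ in $\cH$, then the functions $|v_n|$ are radial, bounded in $H^1(\R^2)$ and tend to $0$ in $L^2_{\rm loc}$, so $|v_n|_p\to0$.

\begin{Lem}\label{lem:PS}
$\wt J|_\cH$ satisfies the Palais--Smale condition: if $(v_n)\subset\cH$, $(\wt J(v_n))$ is bounded and $\wt J'(v_n)\to0$ in $\cH^*$, then $(v_n)$ has a convergent subsequence.
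\end{Lem}

\begin{proof}
Let $u_n:=m(v_n)$ and $t_n:=1+\|v_n\|$. Since $I(u_n)=\frac12\|v_n\|^2-\wt J(v_n)$, we have $|u_n|_2\le Ct_n$. By \eqref{eq:AR}, $\int\Phi(|u_n|)\,dx\le Ct_n$. So \eqref{eq:Holder} becomes
\begin{equation}\label{eq:fn}
\int|f(u_n)||\vp|\,dx\le C\eps\,t_n\|\vp\|+C_\eps t_n^{1/p'}|\vp|_p\qquad\text{for }\vp\in H^1.
\end{equation}
Lemma \ref{lem:key} for the pair $v_n,0$, together with \eqref{eq:fn}, gives
$$
\theta\|v_n\|^2\le Ct_n+C\eps\,t_n^2+C_\eps t_n^{1+1/p'}.
$$
As $p'>1$, choosing $\eps$ small shows that $(v_n)$ is bounded. Pass to a subsequence which converges in $L^p$. Lemma \ref{lem:key} for the pair $v_n,v_j$, again with \eqref{eq:fn}, gives
$$
\theta\|v_n-v_j\|^2\le o(1)+C\eps+C_\eps|v_n-v_j|_p\qquad\text{as }n,j\to\infty.
$$
Since $\eps$ is arbitrary, $(v_n)$ is a Cauchy sequence in $\cH$.
\end{proof}

\section{TM modes}\label{sec:TM}

\begin{Lem}\label{lem:sym}
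Let $v\in\cH$ be a critical point of $\wt J|_\cH$. Then $u:=m(v)$ is a critical point of $J$ in $X$ and solves \eqref{eq} in the sense of distributions. It is fixed by $\cO(2)$, and its profiles have the form \eqref{eq:shape}.
\end{Lem}

\begin{proof}
Each $g\in\cO(2)$ acts isometrically on $H^1$ and preserves $I$, because $V$ and $F$ are radial. It also preserves $W$, because $g\star\cnabla\phi=\cnabla(\phi\circ g^{-1})$. By uniqueness of minimizers, $m$ commutes with the action. Hence $u$ is fixed by $\cO(2)$ and $\wt I$ is invariant, so the gradient $z\in H^1$ of $\wt I$ at $v$ is fixed as well.

By Lemma \ref{lem:C1}, $(-\Delta+k^2)z=N(u)$, and \eqref{eq:EL} implies $\cnabla\cdot N(u)=0$ in the sense of distributions. Thus $-\Delta+k^2$ annihilates the $L^2$ function $\cnabla\cdot z$, which must vanish. So $z\in\cH$ and $\|v-z\|^2=\wt J'(v)(v-z)=0$. This means that $\wt J'(v)=0$ on all of $H^1$, and
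$$
Lu=Lv=(-\Delta+k^2)v=N(u).
$$
For $\vp\in\cV$ and $\psi\in\cW$, \eqref{eq:LonV}, \eqref{eq:dI} and \eqref{eq:EL} give
$$
J'(u)(\vp+\psi)=\wt J'(v)(\vp)-\int\langle N(u),\psi\rangle\,dx=0.
$$

It remains to find the shape of $u$. Consider first a continuous field fixed by $\cO(2)$. At $x\ne0$, the reflection which fixes $x$ shows that its component along $(-x_2,x_1,0)$ vanishes. Rotations show that its components along $(x_1,x_2,0)/|x|$ and $(0,0,1)$ depend only on $|x|$. So its profiles have the form \eqref{eq:shape}. This form survives $L^2$ limits, and $u$ is the $L^2$ limit of its convolutions with radial mollifiers, which are continuous and fixed by $\cO(2)$.
\end{proof}

We use the symmetric mountain pass theorem of Ambrosetti and Rabinowitz \cite{AR} in the following form \cite[Theorem 9.12]{Rab}.

\begin{Th}\label{th:SMP}
Let $\Lambda$ be an even $\cC^1$ functional on an infinite-dimensional Banach space, satisfying $\Lambda(0)=0$ and the Palais--Smale condition. Suppose that $\inf_{\|v\|=r}\Lambda(v)>0$ for some $r>0$, and that in each finite-dimensional subspace $\Lambda\le0$ outside a bounded set. Then $\Lambda$ has an unbounded sequence of critical values.
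\end{Th}

\begin{proof}[Proof of Theorem \ref{th:main}]
The space $\cH$ is infinite-dimensional, since it contains $(ik\partial_1\phi,ik\partial_2\phi,-\Delta\phi)$ for every radial $\phi\in\cC_0^\infty(\R^2)$. By Lemmas \ref{lem:C1}, \ref{lem:geometry} and \ref{lem:PS}, Theorem \ref{th:SMP} applies to $\wt J|_\cH$. Critical values are nonnegative by \eqref{eq:AR}, so there are critical points $v_n\in\cH\setminus\{0\}$ with $\wt J(v_n)\to\infty$.

Set $u_n:=m(v_n)$ and $w_n:=u_n-v_n\in\cW$. Then $J(u_n)=\wt J(v_n)\to\infty$. By \eqref{eq:W}, $w_n\in L^2$, $\Phi(|w_n|)\in L^1$ and $Lw_n=0$. Lemma \ref{lem:sym} gives the remaining assertions.
\end{proof}

\begin{Rem}\label{rem:energy}\rm
Let $u=v+w$ be one of these solutions, with $V=\omega^2\epsilon$ and $f(u)=\omega^2\chi(\frac12|u|^2)u$. Faraday's law gives $B=\omega^{-1}\re\big(ie^{i(kx_3+\omega t)}\cnabla\times u\big)$. By \eqref{eq:shape}, the third component of $\cnabla\times u$ vanishes, so the wave is a TM mode. Moreover, $\omega|B|\le|\cnabla\times u|$ and $\omega^2\langle E,D\rangle\le\langle N(u),u\rangle$. Since $|\cnabla\times u|_2^2=\|v\|^2=\int\langle N(u),u\rangle\,dx$, the electromagnetic energy per unit length is finite, as observed in \cite{MS}:
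$$
\frac12\int_{s}^{s+1}\!\!\int_{\R^2}\big(\langle E,D\rangle+\langle B,H\rangle\big)\,dx\,dx_3\le\frac{\|v\|^2}{\omega^2}\qquad\text{for all }s,t\in\R.
$$
\end{Rem}

\end{document}
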